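\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Short Proof of Hillar's Euler-Lagrange Equations]
{A Short Proof of Hillar's Euler-Lagrange Equations \\ for the Bessis-Moussa-Villani Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillar found two matrix equations that hold whenever positive semidefinite
matrices $A$ and $B$ of norm $1$ give an extreme value to a coefficient of
\[ p(t) = \Tr[(A+tB)^m]. \]
We prove this theorem in a few lines by a one-sided variation, which also yields
two matrix inequalities. The argument needs no Lagrange multipliers and no
parametrization of the positive semidefinite cone. We then reprove the four
theorems that Hillar deduced from the equations. In particular, his descent
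theorem follows, with no optimization at all, from an integral formula for the
coefficients of $p(t)$.
\end{abstract}
\maketitle

\section{Introduction}

In 1975, a problem in quantum statistical mechanics led Bessis, Moussa, and
Villani \cite{BMV} to conjecture that $\Tr[\exp(A-tB)]$ is the Laplace transform
of a positive measure on $[0,\infty)$ when $A$ is Hermitian and $B$ is positive
semidefinite. Lieb and Seiringer \cite{LS} put the conjecture in an algebraic
form: for positive semidefinite $A$ and $B$, no coefficient of $\Tr[(A+tB)^m]$ is
negative. It was eventually proved by Stahl \cite{Stahl}; see also
\cite{Eremenko, Heinavaara}. We do not use Stahl's theorem, and our proofs rely
only on elementary linear algebra and calculus.

All matrices below are complex and $n \times n$, with $n$ fixed, and they carry
the norm $\|A\| = \Tr[AA^*]^{1/2}$. The \emph{Hurwitz products} $S_{m,k}(A,B)$ are
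defined by
\[ (A+tB)^m = \sum_{k=0}^m t^k S_{m,k}(A,B). \]
Thus $S_{m,k}(A,B)$ is the sum of the $\binom{m}{k}$ words with $m-k$ letters $A$
and $k$ letters $B$. Our subject is the main result of Hillar's paper
\cite[Theorem 1.3]{Hillar}, his \emph{Euler-Lagrange equations}.

\begin{thm}[Hillar]\label{ELthm}
Let $m > k > 0$ be integers. Among all pairs of positive semidefinite matrices of
norm $1$, let $(A,B)$ be one for which $\Tr[S_{m,k}(A,B)]$ is smallest (resp.
largest). Then
\begin{equation}\label{ELeqs}
\begin{cases}
AS_{m-1,k}(A,B) = A^2 \Tr[AS_{m-1,k}(A,B)], \\
BS_{m-1,k-1}(A,B) = B^2 \Tr[BS_{m-1,k-1}(A,B)].
\end{cases}
\end{equation}
\end{thm}

The difficulty is that $A$ and $B$ may be singular, so that they cannot be moved
freely. Hillar deals with this by moving $A$ along curves $CAC^*/\|CAC^*\|$. He
differentiates for a general matrix function $C$, makes $2n^2$ choices of it, and
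assembles the real and imaginary parts of (\ref{ELeqs}) entry by entry. Klep and
Schweighofer \cite[Appendix A]{KS} gave a shorter proof of a similar statement
for real matrices, which suffices for the descent theorem below. They write $A$
and $B$ as squares and apply Lagrange multipliers. Since the derivative of a
square is an anticommutator, that route needs a further step to separate its two
terms. Fleischhack and Friedland \cite[Appendix A]{FF} extended the equations to
Schatten norms. Collins, Dykema, and Torres-Ayala \cite[Lemma 4.1]{CDT} treated
extrema over all Hermitian matrices of norm $1$, where there is no boundary.

We simply add a positive semidefinite matrix to $A$ and rescale. This is
permitted whether or not $A$ is singular, and it shows that at a minimum (resp.
maximum) the matrix
\begin{equation}\label{Gdef}
G = S_{m-1,k}(A,B) - \Tr[AS_{m-1,k}(A,B)]\,A
\end{equation}
is positive (resp. negative) semidefinite. But $\Tr[AG] = 0$ by the definition of
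$G$, and two semidefinite matrices that are orthogonal have product zero. The
relation $AG = 0$ is the first equation in (\ref{ELeqs}). So there is no change
of variables, no multiplier to identify, and no commutation to establish, and
the sign of $G$ comes as an additional conclusion.

The last step of this argument is the complementary slackness familiar from
semidefinite programming \cite{VB}. Additive variations in special directions
were used earlier by Hillar and Johnson \cite{HJ}. Our observation is that these
two ideas, with all positive directions allowed, give the whole of Theorem
\ref{ELthm}.

The best known application of (\ref{ELeqs}) is Hillar's descent theorem, which
was used to settle the conjecture for $m \leq 7$ in \cite{Hagele} and for
$m \leq 13$ in \cite{KS}. We derive it instead from the following identity, which
we have not found in the literature (Remark \ref{LSrem} relates it to \cite{LS}).

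\begin{thm}\label{integralthm}
Let $m \geq 1$ and $0 \leq k \leq m$, let $A$ be Hermitian, and let $B$ be
positive definite. For $x \geq 0$, put $C_x = (I+xB)^{-1/2}$, $A_x = C_xAC_x$, and
$B_x = C_xBC_x$. Then
\begin{equation}\label{integraleq}
\Tr[S_{m,k}(A,B)] = \frac{m(k+1)}{m+1} \int_0^\infty \Tr[S_{m+1,k+1}(A_x,B_x)]\,dx.
\end{equation}
\end{thm}

\begin{cor}[{\cite[Theorem 1.7]{Hillar}}]\label{descent}
If $\Tr[S_{M,K}]$ is negative at some pair of $n \times n$ positive definite
matrices, then the same is true of $\Tr[S_{m,k}]$ whenever $k \geq K$ and
$m-k \geq M-K$.
\end{cor}

The other three theorems of \cite{Hillar} also have brief proofs. Hillar asked
whether a bound like the next one, independent of $n$, could be reached without
(\ref{ELeqs}). We shall see that the Cauchy-Schwarz inequality is enough.

\begin{thm}[{\cite[Theorem 1.4]{Hillar}}]\label{boundthm}
For $m > 1$ and Hermitian $A,B$ of norm $1$, we have
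$|\Tr[S_{m,k}(A,B)]| \leq \binom{m}{k}$. When $m > k > 0$, equality forces
$A = \pm B$; when also $m > 2$, it forces $A$ to have rank one.
\end{thm}

\begin{thm}[{\cite[Theorem 1.10]{Hillar}}]\label{eigthm}
Let $m > k > 0$. The function $\Tr[S_{m,k}]$ is nonnegative on positive
semidefinite pairs exactly when every nonzero value of $S_{m,k}$ on such pairs
has a positive eigenvalue.
\end{thm}

\begin{thm}[{\cite[Theorem 1.12]{Hillar}}]\label{singthm}
Let $m \geq 1$. Assume that the coefficients of $\Tr[(A+tB)^{m-1}]$ are
nonnegative for all positive semidefinite $A,B$, and that those of
$\Tr[(A+tB)^m]$ are nonnegative for all singular positive semidefinite $A,B$. Then
the latter are nonnegative for all positive semidefinite $A,B$.
\end{thm}

Section \ref{prelim} contains the one lemma we need, and Section \ref{derivation}
proves Theorem \ref{ELthm}. The other results are proved in Section
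\ref{remaining}, where only Theorem \ref{eigthm} makes use of (\ref{ELeqs}).

\section{Preliminaries}\label{prelim}

For Hermitian $A$ and $B$, the matrix $(A+tB)^m$ is Hermitian for every real $t$,
and hence so are its coefficients $S_{m,k}(A,B)$. Exchanging the two letters gives
\begin{equation}\label{swap}
S_{m,k}(A,B) = S_{m,m-k}(B,A).
\end{equation}
Like the earlier proofs, ours starts from the derivative of the trace of a power.

\begin{lem}\label{gradlem}
Let $m > k \geq 0$, and fix $A$ and $B$. As $E \to 0$,
\[ \Tr[S_{m,k}(A+E,B)] = \Tr[S_{m,k}(A,B)] + m\Tr[ES_{m-1,k}(A,B)] + O(\|E\|^2). \]
\end{lem}

\begin{proof}
The expansion of $((A+tB)+E)^m$ has $m$ terms that contain $E$ exactly once. By
cyclicity, each has trace $\Tr[E(A+tB)^{m-1}]$. Now take the coefficient of $t^k$.
\end{proof}

\section{Derivation of the Equations}\label{derivation}

\begin{proof}[Proof of Theorem \ref{ELthm}]
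The matrix $G$ in (\ref{Gdef}) is Hermitian, and $\Tr[AG] = 0$ because
$\Tr[A^2] = 1$. Let $H$ be positive semidefinite and let $x > 0$ be small. Since
$\|A+xH\|^2 = 1 + 2x\Tr[AH] + O(x^2)$, we have
\begin{equation}\label{curve}
\frac{A+xH}{\|A+xH\|} = A + x\bigl(H - \Tr[AH]\,A\bigr) + O(x^2).
\end{equation}
This matrix is positive semidefinite of norm $1$. By Lemma \ref{gradlem}, putting
it in place of $A$ changes $\Tr[S_{m,k}(A,B)]$ by
\[ mx\Tr\bigl[(H - \Tr[AH]\,A)\,S_{m-1,k}(A,B)\bigr] + O(x^2) = mx\Tr[HG] + O(x^2). \]
At a minimum, therefore, $\Tr[HG] \geq 0$. Taking $H = vv^*$ with
$v \in \mathbb C^n$ shows that $G$ is positive semidefinite. Hence
\[ \|A^{1/2}G^{1/2}\|^2 = \Tr[AG] = 0, \]
and so $AG = A^{1/2}(A^{1/2}G^{1/2})G^{1/2} = 0$. At a maximum, the same reasoning
applies to $-G$. This proves the first equation in (\ref{ELeqs}). By
(\ref{swap}), the second is the first with $(A,B,k)$ replaced by $(B,A,m-k)$.
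\end{proof}

\begin{rem}
The proof requires only a local extremum in each matrix separately, and it is
equally valid for real symmetric matrices. If the extremum is taken over all
Hermitian matrices of norm $1$, then $H = G$ and $H = -G$ are both allowed in
(\ref{curve}), so that $G = 0$. This is \cite[Lemma 4.1]{CDT}, and it contains
Hillar's Hermitian version of (\ref{ELeqs}).
\end{rem}

\begin{rem}
The Schatten norms considered in \cite{FF} need no new idea. For
$1 \leq p < \infty$ and positive semidefinite $A,H$ with $\Tr[A^p] = 1$, one has
$\|A+xH\|_p = 1 + x\Tr[A^{p-1}H] + o(x)$ as $x \downarrow 0$, where $A^0 = I$.
Replace the last $A$ in (\ref{Gdef}) by $A^{p-1}$. The proof then gives
$AS_{m-1,k}(A,B) = A^p\Tr[AS_{m-1,k}(A,B)]$.
\end{rem}

\section{Proofs of the Remaining Theorems}\label{remaining}

We begin with the integral formula and the descent theorem.

\begin{proof}[Proof of Theorem \ref{integralthm}]
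Set
\[ U = (I+xB)^{-1}(A+tB) = C_x(A_x+tB_x)C_x^{-1}. \]
Then $\partial_t U = (I+xB)^{-1}B$ and $\partial_x U = -(\partial_t U)U$, so that
\[ \partial_x \Tr[U^m] = -m\Tr[(\partial_t U)U^m]
   = -\frac{m}{m+1}\,\partial_t \Tr[U^{m+1}]. \]
Since $U$ is similar to $A_x+tB_x$, comparing coefficients of $t^k$ gives
\[ \frac{d}{dx}\Tr[S_{m,k}(A_x,B_x)] = -\frac{m(k+1)}{m+1}\Tr[S_{m+1,k+1}(A_x,B_x)]. \]
As $B$ is positive definite, $A_x$ and $B_x$ are $O(1/x)$ when $x \to \infty$.
Integrating over $[0,\infty)$ yields (\ref{integraleq}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{descent}]
If $A$ and $B$ are positive definite, so are $A_x$ and $B_x$. If the left side of
(\ref{integraleq}) is negative, so is the integrand for some $x$. Thus a negative
value for the indices $(m,k)$ produces one for $(m+1,k+1)$. By (\ref{swap}), it
also produces one for $(m+1,k)$. These two steps lead from $(M,K)$ to every pair
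of indices in the statement.
\end{proof}

\begin{rem}\label{LSrem}
For $k \geq 1$, Lieb and Seiringer \cite[Lemma 1]{LS} express $\Tr[S_{m,k}(A,B)]$
through the coefficient of $t^{m-k}$ in $\Tr[(P+tQ)^{-k}]$, where $P = B^{-1}$ and
$Q = B^{-1/2}AB^{-1/2}$. Under their substitution, passing to $(A_x,B_x)$ replaces
$P$ by $P+xI$, and (\ref{integraleq}) corresponds to the scalar formula
$y^{-k} = k\int_0^\infty (y+x)^{-k-1}\,dx$.
\end{rem}

Next comes the bound for Hermitian matrices, which holds word by word.

\begin{proof}[Proof of Theorem \ref{boundthm}]
The norm is submultiplicative, so every nonempty word in $A$ and $B$ has norm at
most $1$. A word of length $m > 1$ is a product $VW$ of two nonempty words, and
$|\Tr[VW]| \leq \|V\|\|W\| \leq 1$ by Cauchy-Schwarz. Summing over the
$\binom{m}{k}$ words gives the bound.

Suppose that equality holds and $m > k > 0$. Then it holds for each word, and in
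particular for $V = A^{m-k}$ and $W = B^k$. These two Hermitian matrices therefore
have norm $1$ and are proportional, so $A^{m-k} = \pm B^k$. This settles the case
$m = 2$. If $m > 2$, we may assume by (\ref{swap}) that $m-k \geq 2$. The
eigenvalues of $A$ satisfy $\sum \lambda_i^{2(m-k)} = \sum \lambda_i^2 = 1$, so $A$
has rank one. Hence $B^k$, and with it $B$, has rank one. A Hermitian matrix of
rank one and norm $1$ agrees up to sign with each of its positive powers, and so
$A = \pm B$.
\end{proof}

The deduction of Theorem \ref{eigthm} from (\ref{ELeqs}) follows \cite{Hillar}.

\begin{proof}[Proof of Theorem \ref{eigthm}]
A nonzero Hermitian matrix with nonnegative trace has a positive eigenvalue,
which proves one direction. For the other, suppose that $\Tr[S_{m,k}]$ is negative
at some positive semidefinite pair. By homogeneity and compactness, there is a
minimizing pair $(A,B)$ as in Theorem \ref{ELthm}, with value $\mu < 0$. Lemma
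\ref{gradlem} with $E = xA$ gives $m\Tr[AS_{m-1,k}(A,B)] = (m-k)\mu$, and
symmetrically $m\Tr[BS_{m-1,k-1}(A,B)] = k\mu$. Sorting words by their first letter
and using (\ref{ELeqs}), we find that
\[ S_{m,k}(A,B) = AS_{m-1,k}(A,B) + BS_{m-1,k-1}(A,B)
   = \frac{\mu}{m}\bigl((m-k)A^2 + kB^2\bigr). \]
This matrix is nonzero and has no positive eigenvalue.
\end{proof}

For the last theorem, whose real case goes back to \cite{HJ}, it is enough to
shift by multiples of the identity.

\begin{proof}[Proof of Theorem \ref{singthm}]
The coefficients $\Tr[A^m]$ and $\Tr[B^m]$ are nonnegative, so let $m > k > 0$. For
positive semidefinite $A,B$ and $x \geq 0$, Lemma \ref{gradlem} and the first
hypothesis give
\[ \frac{d}{dx}\Tr[S_{m,k}(A+xI,B)] = m\Tr[S_{m-1,k}(A+xI,B)] \geq 0. \]
By (\ref{swap}), the same monotonicity holds in the second argument. If $a$ and
$b$ are the least eigenvalues of $A$ and $B$, it follows that
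\[ \Tr[S_{m,k}(A,B)] \geq \Tr[S_{m,k}(A-aI,B-bI)]. \]
The right side is nonnegative by the second hypothesis.
\end{proof}

\end{document}
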